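\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\qq}{{\boldsymbol q}}
\newcommand{\zz}{{\boldsymbol z}}
\newcommand{\bb}{{\boldsymbol b}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}

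\begin{document}

\title[Symmetric powers and Bethe algebras]
{Traces over symmetric powers and Bethe algebras of the Yangian $Y(\gln)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin, Tarasov and Varchenko described the action of a Bethe subalgebra of
$Y(\gln)$ on a tensor product of vector representations in terms of a discrete
Wronski map. We give a short proof of their theorem. We compute the
transfer-matrix of the $m$-th symmetric power as a function of $m$ by partial
fractions, and read the required quasi-exponentials off the coefficients of the
answer. One argument covers a twist with distinct eigenvalues, the trivial
twist, and every other invertible diagonal twist.
\end{abstract}

\maketitle

\section{Introduction}

The transfer-matrices of the $\gln$ {\slshape XXX\/} model with twist
$\qq=(q_1,\dots,q_N)$ generate a commutative algebra, the Bethe algebra. They
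are the coefficients of a difference operator $\D$ of order $N$. Mukhin, Tarasov
and Varchenko \cite{MTV3} considered a tensor product of vector representations
with indeterminate evaluation points. They proved that the Bethe algebra of a
weight subspace is the algebra of functions on an affine space of collections of
quasi-exponentials, and that the weight subspace is its regular representation.
This statement is for distinct $q_1,\dots,q_N$. They proved a parallel statement
for $\qq=(1,\dots,1)$, with singular vectors and collections of polynomials.

In this paper we reprove these results. The difficult part is to show that $\D$
annihilates quasi-exponentials of the right degrees. Our observation is that
all of them, with their normalization, can be read off one elementary trace.
The transfer-matrices of the symmetric powers $S^m\C^N$ satisfy a recurrence in
$m$, which is the equation $\D f=0$ after a change of variables. They are
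quasi-exponential in $m$, because their generating series is rational. Their
terms of top degree are given by a Schur polynomial. These three facts produce
monic solutions whose coefficients lie in the Bethe algebra and have the right
filtration degrees.

The proof in \cite{MTV3} rests on the nested Bethe ansatz for all
transfer-matrices, on the construction of quasi-exponentials from solutions of
the Bethe equations, and on generic completeness of Bethe vectors, which for the
trivial twist is imported from the Gaudin model. The earlier description of the
kernel of $\D$ in \cite{MTV1} also uses the Bethe ansatz. Chernyak, Leurent and
Volin \cite{CLV} replaced Bethe vectors by Baxter $Q$-operators and extended the
theorem to $\mathfrak{gl}_{m|n}$, for the same two kinds of twist. Their proof
is the closest to ours. It starts from the existing theory of $Q$-operators and
their Wronskian relations, shows separately that the $Q$-operators lie in the
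Bethe algebra, and establishes properness of the Wronskian equations. We need
none of these inputs, and we take no limit in $\qq$. Beyond the facts required
to state the theorem, we use only textbook results on $GL_N$ and $S_n$.

Several ingredients are borrowed. The solutions we construct are $Q$-operators.
Kazakov, Leurent and Tsuboi \cite{KLT} obtained $Q$-operators, for distinct
$q_i$, from the poles of the same generating series, and derived their
properties from a bilinear master identity. Expressions for transfer-matrices
through solutions of Baxter's equation are well known, see \cite{KLWZ}; for
$N=2$, Korff \cite{Ko} studied them with the spin as a continuous variable. Our
final step, in which an injective map is shown to be bijective by comparing
graded characters, follows \cite{MTV2,MTV3}. Other sources are indicated where
they are used.

In Section \ref{sec:bethe}, we define the Bethe algebra and the spaces on which
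it acts. In Section \ref{sec:quasi}, we define the discrete Wronski map and
state the result, Theorem \ref{thm:main}. It contains the four main theorems of
\cite{MTV3}, and Corollary \ref{cor:main} is its form for numerical evaluation
points. The solutions of $\D f=0$ are constructed in Section \ref{sec:sym}. The
theorem and the corollary are proved in Section \ref{sec:proofs}.

\section{Bethe algebra}
\label{sec:bethe}

\subsection{Spaces $\V^\pm$}

Let $U=\C^N$, with standard basis $v_1,\dots,v_N$ and matrix units $e_{ij}$. Set
$V=U^{\otimes n}$ and $\V=V[\zz]$, where $\zz=(z_1,\dots,z_n)$. We filter $\V$
by the degree in $\zz$. For a filtered space $M$, we write
$\ch M=\sum_k t^k\dim\gr_kM$. Set
\[
w(u)=\prod_{a=1}^n(u-z_a)=u^n+\sum_{s=1}^n(-1)^s\sigma_s(\zz)\,u^{n-s}.
\]

Let $P^{(a,a')}$ be the flip of two tensor factors, and let $s_a$ exchange the
variables $z_a$ and $z_{a+1}$. The operators
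\begin{equation}
\label{eq:Sn}
\hat s_a=P^{(a,a+1)}s_a+\frac1{z_a-z_{a+1}}\,(1-s_a),\qquad a=1,\dots,n-1,
\end{equation}
define an action $\pi\mapsto\hat\pi$ of $S_n$ on $\V$, which commutes with
$GL(U)$ and with multiplication by symmetric polynomials. Let $\V^+$ and $\V^-$
be its spaces of invariants and skew-invariants.

\subsection{Transfer-matrices}

The Yangian $Y(\gln)$ acts on $\V$ through the entries $T_{ij}(u)$ of the matrix
\begin{equation}
\label{eq:T}
T(u)=\Bigl(1+\frac{P^{(0,n)}}{u-z_n}\Bigr)\cdots
\Bigl(1+\frac{P^{(0,1)}}{u-z_1}\Bigr).
\end{equation}
Here $0$ labels an auxiliary copy of $U$, and rational functions of $u$ are
expanded at infinity. By the Yang--Baxter equation, the $T_{ij}(u)$ commute with
the operators $\hat s_a$, and
\begin{equation}
\label{eq:RTT}
(u-y+P_{12})\,T_1(u)\,T_2(y)=T_2(y)\,T_1(u)\,(u-y+P_{12}).
\end{equation}
The subscripts in \eqref{eq:RTT} label auxiliary copies of $U$.

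Fix any $\qq\in(\C^\times)^N$ and put $Q=\diag(q_1,\dots,q_N)$. The
transfer-matrices are
\begin{equation}
\label{eq:B}
B_k(u)=\sum_{i_1<\dots<i_k}q_{i_1}\cdots q_{i_k}\sum_{\pi\in S_k}(-1)^\pi\,
T_{i_1i_{\pi(1)}}(u)\cdots T_{i_ki_{\pi(k)}}(u-k+1).
\end{equation}
Thus $B_0=1$ and $B_k=0$ for $k>N$. Write $B_k(u)=\sum_{s\ge0}B_{k,s}u^{-s}$.
The operators $B_{k,s}$ commute with each other \cite{KS}. The unital algebra
$\B\subset\End(V)[\zz]$ which they generate is the Bethe algebra. For a
$\B$-invariant subspace $M\subset\V$, let $\B(M)$ be the image of $\B$ in
$\End(M)$. We filter $\B(M)$ by the amount by which an operator can raise
degrees. The universal difference operator is
\[
\D=\sum_{k=0}^N(-1)^kB_k(u)\,\tau^k,\qquad(\tau f)(u)=f(u-1).
\]

\subsection{Singular weight subspaces}

Write $i\sim j$ if $q_i=q_j$, and call the equivalence classes \emph{blocks}.
For a block $J$, let $q_J$ be the common value of the $q_i$ with $i\in J$, let
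$U_J$ be the span of the corresponding $v_i$, and put $N_J=|J|$. The centralizer
of $Q$ is $G=\prod_JGL(U_J)$. It commutes with $\B$, as one sees from formula
\eqref{eq:BH} below.

Fix $\bla\in\Z_{\ge0}^N$ with $\sum_i\la_i=n$, such that
$\bla_J=(\la_i)_{i\in J}$ is a partition for every block $J$. Put
$n_J=|\bla_J|$ and
\begin{gather*}
W=\{v\in V\text{ of weight }\bla\ :\ e_{ij}v=0
\text{ whenever }i<j\text{ and }i\sim j\},\\
\M^\pm=\V^\pm\cap W[\zz].
\end{gather*}
The spaces $W[\zz]$ and $\M^\pm$ are $\B$-invariant. Define
\begin{gather*}
d_i=\la_i+\#\{j>i:j\sim i\},\\
\Gamma=\{(i,j)\ :\ 1\le j\le d_i,\ \ d_i-j\ne d_k\text{ for all }k\sim i\}.
\end{gather*}
For fixed $i\in J$, the numbers $j$ with $(i,j)\in\Gamma$ are the hook lengths
in the corresponding row of $\bla_J$, see \cite[I.1, Example 1]{M1}. In
particular, $|\Gamma|=n$.

If the $q_i$ are distinct, then $W$ is an arbitrary weight subspace and
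$d_i=\la_i$. If $\qq=(1,\dots,1)$, then $W$ is the space of $\gln$-singular
vectors of weight $\bla$ and $d_i=\la_i+N-i$.

\begin{lem}
\label{lem:char}
We have
\[
\ch\M^\pm=t^{k_\pm}\prod_{(i,j)\in\Gamma}\frac1{1-t^j}\,,\qquad
k_+=\sum_{i<j,\ i\sim j}\la_j,\qquad k_-=\sum_i\binom{\la_i}2 .
\]
\end{lem}

\begin{proof}
The second summand in \eqref{eq:Sn} lowers the degree. Averaging over $S_n$
therefore identifies $\gr\M^\pm$ with the invariants, or skew-invariants, of the
usual action on $W\otimes\C[\zz]$. By Schur--Weyl duality, $W$ is induced from
the product of Specht modules $\bigotimes_J[\bla_J]$ of the subgroup
$\prod_JS_{n_J}$. So Frobenius reciprocity reduces the claim to one block. For a
partition $\eta$ of $n$, the invariants of $[\eta]\otimes\C[\zz]$ have character
$t^{\sum(i-1)\eta_i}\prod_h(1-t^h)^{-1}$, the product being over the hook
lengths \cite[Exercise 7.73, Corollary 7.21.3]{St}. Passing to skew-invariants
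transposes $\eta$. This keeps the hook lengths and changes the exponent to
$\sum\binom{\eta_i}2$.
\end{proof}

By the lemma, $\M^\pm$ has a nonzero element $\xi_\pm$ of degree $k_\pm$, unique
up to a scalar.

\section{Spaces of quasi-exponentials}
\label{sec:quasi}

\subsection{Discrete Wronski map}

Let $\Oc$ be the polynomial algebra in the $n$ variables $p_{ij}$,
$(i,j)\in\Gamma$, filtered by $\deg p_{ij}=j$. It is the algebra of functions on
the space of collections of quasi-exponentials $q_i^u\,p_i(u)$, where
\begin{equation}
\label{eq:p}
p_i(u)=u^{d_i}+\sum_{j:\,(i,j)\in\Gamma}p_{ij}\,u^{d_i-j},\qquad i=1,\dots,N.
\end{equation}
Lemma \ref{lem:char} says that $\ch\M^\pm=t^{k_\pm}\ch\Oc$.

\begin{lem}
\label{lem:wr}
The determinant $\det\bigl(q_i^{-k}p_i(u-k)\bigr)_{i,k=1}^N$ is a nonzero
complex number times a polynomial of the form
\[
\Wr(u)=u^n+\sum_{s=1}^n(-1)^s\,\Sigma_s\,u^{n-s},\qquad\Sigma_s\in\Oc.
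\]
\end{lem}

\begin{proof}
To get the determinant, apply
$\det\bigl((q_i^{-1}e^{-\partial_{u_i}})^k\bigr)$ to $p_1(u_1)\cdots p_N(u_N)$
and set all $u_i=u$. By the Vandermonde formula, the term of lowest order in
this operator is a nonzero multiple of
$\prod_{i<j,\,i\sim j}(\partial_{u_j}-\partial_{u_i})$, which has order
$\sum_id_i-n$. Applied to $\prod_iu_i^{d_i}$, it gives a product of ordinary
Wronskians of monomials, equal to $u^n\prod_{i<j,\,i\sim j}(d_j-d_i)\ne0$.
\end{proof}

The functions $\Sigma_1,\dots,\Sigma_n$ are the components of the discrete
Wronski map. By the lemma, the linear system
\begin{equation}
\label{eq:F}
p_i(u)+\sum_{k=1}^N(-1)^kF_k(u)\,q_i^{-k}p_i(u-k)=0,\qquad i=1,\dots,N,
\end{equation}
has a unique solution $F_k(u)=\sum_sF_{k,s}u^{-s}$ in $\Oc((u^{-1}))$. The
solution stays unique after applying a homomorphism from $\Oc$ to any
commutative algebra. The operator $\D^\Oc=1+\sum_k(-1)^kF_k(u)\tau^k$ is the one
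that annihilates all $q_i^up_i(u)$. Cramer's rule gives
\begin{equation}
\label{eq:FN}
F_N(u)=q_1\cdots q_N\,\frac{\Wr(u+1)}{\Wr(u)}\,.
\end{equation}

\subsection{Main result}

\begin{thm}
\label{thm:main}
For any $\qq\in(\C^\times)^N$, any $\bla$ as above, and either sign, we have:
\begin{enumerate}
\item[(i)]
There is a unique isomorphism of filtered algebras $\mu:\Oc\to\B(\M^\pm)$ that
sends each $F_{k,s}$ to the restriction of $B_{k,s}$. It sends $\Sigma_s$ to
multiplication by $\sigma_s(\zz)$.
\item[(ii)]
The map $\nu:\Oc\to\M^\pm$, $f\mapsto\mu(f)\,\xi_\pm$, is bijective, and
$\deg\nu(f)=\deg f+k_\pm$. Thus $\mu$ and $\nu$ identify $\M^\pm$ with the
regular representation of $\Oc$.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{sec:proofthm}.

\begin{rem}
With the plus sign, this is \cite[Theorem 5.2]{MTV3} for distinct $q_i$ and
\cite[Theorem 6.3]{MTV3} for $\qq=(1,\dots,1)$. In the first case, $\xi_+$ is
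the sum of the standard basis vectors of weight $\bla$. In the second case,
\cite{MTV3} matches the coefficients of $\D^\Oc\tau^{-N}$ and $\D\tau^{-N}$
expanded in powers of $\tau^{-1}-1$. Both formulations say that
$\mu(\D^\Oc)=\D$. With the minus sign, we get
\cite[Theorems 10.6, 10.8]{MTV3}. There the elements of $\V^-$ are divided by
$\prod_{i<j}(z_j-z_i+1)$, which commutes with the Yangian action and lowers all
degrees by $\binom n2$. Note that $k_--\binom n2=-\sum_{i<j}\la_i\la_j$.
\end{rem}

For $\bb\in\C^n$, the substitution $\zz=\bb$ in \eqref{eq:T} makes $V$ into the
tensor product of evaluation modules
$V(\bb)=\C^N(b_1)\otimes\dots\otimes\C^N(b_n)$.

\begin{cor}
\label{cor:main}
Suppose that $b_i\ne b_j+1$ for $i>j$. Then $\mu$ and $\nu$ identify the Bethe
algebra of $W\subset V(\bb)$ with the algebra
\[
\Oc\big/\bigl(\Sigma_1-\sigma_1(\bb),\dots,\Sigma_n-\sigma_n(\bb)\bigr)
\]
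of functions on a fiber of the discrete Wronski map, and identify $W$ with its
regular representation.
\end{cor}

This contains \cite[Corollaries 5.4, 6.4]{MTV3}. The proof is given in Section
\ref{sec:proofcor}.

\section{Transfer-matrices of symmetric powers}
\label{sec:sym}

\subsection{Recurrence}

The two lemmas of this subsection are known, and we include their proofs. The
first is a noncommutative MacMahon identity, see \cite{GLZ,CF}, and the use of
the Koszul complex to prove it follows \cite{HL}. The second is the fusion
formula of \cite{KRS}.

On $m$ auxiliary copies of $U$, consider
\[
X_m(u)=Q^{\otimes m}\,T_1(u)\,T_2(u-1)\cdots T_m(u-m+1).
\]
Relation \eqref{eq:RTT} with $y=u-1$ shows that $X_m(u)$ preserves each subspace
$A_l=\ker(1+P_{l,l+1})$ of $U^{\otimes m}$. Hence it acts on
$\Lambda^m=\bigcap_lA_l$ and on $S^m=U^{\otimes m}/\sum_lA_l$. Formula
\eqref{eq:B} is the first of the following partial traces, computed in the
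standard basis of $\Lambda^m$. The second defines $H_m(u)$:
\begin{equation}
\label{eq:BH}
B_m(u)=\tr_{\Lambda^m}X_m(u),\qquad H_m(u)=\tr_{S^m}X_m(u).
\end{equation}

\begin{lem}
\label{lem:koszul}
For $m\ge1$, we have $\sum_{k=0}^m(-1)^kB_k(u)\,H_{m-k}(u-k)=0$.
\end{lem}

\begin{proof}
The Koszul complex
\[
0\to\Lambda^m\to\Lambda^{m-1}\otimes S^1\to\dots\to
\Lambda^1\otimes S^{m-1}\to S^m\to0
\]
is exact. Its terms are subquotients of $U^{\otimes m}$ built from the subspaces
$A_l$, and its differentials are induced by the identity map of $U^{\otimes m}$.
So $X_m(u)$ is an endomorphism of the complex, and the alternating sum of its
traces is zero. Since $X_m(u)$ is the product of $X_k(u)$ in the first $k$
factors and $X_{m-k}(u-k)$ in the others, its trace on
$\Lambda^k\otimes S^{m-k}$ is $B_k(u)H_{m-k}(u-k)$.
\end{proof}

Let $E_a=\sum_{i,j}e_{ij}\otimes e_{ji}^{(a)}$, where $e_{ij}\in\gln$ acts on
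$\Lambda^m$ or $S^m$, and $e_{ji}^{(a)}$ acts on the $a$-th factor of $V$. Put
\[
Z(u)=(u-z_n+E_n)\cdots(u-z_1+E_1).
\]

\begin{lem}
\label{lem:fusion}
The product $T_1(u)\cdots T_m(u-m+1)$ acts on $\Lambda^m$ as $Z(u)/w(u)$, and on
$S^m$ as $Z(u-m+1)/w(u-m+1)$.
\end{lem}

\begin{proof}
Flips of disjoint pairs commute, so we can group together the factors
containing a given $z_a$. Thus it is enough to take $n=1$ and $z_1=0$. Then
$E_1=P_1+\dots+P_m$, where $P_l$ is the flip of $V$ with the $l$-th auxiliary
space. Put $y=u-m+1$. By induction on $m$, the product acts on $\Lambda^m$ and
on $S^m$, respectively, as
\[
\Bigl(1+\frac{P_1}u\Bigr)\Bigl(1+\frac{P_2+\dots+P_m}{u-1}\Bigr)
\quad\text{and}\quad
\Bigl(1+\frac{P_1+\dots+P_{m-1}}{y+1}\Bigr)\Bigl(1+\frac{P_m}y\Bigr).
\]
The operator $P_1P_l=P_lP_{1l}$ restricts to $-P_l$ on $\Lambda^m$, and
$P_lP_m=P_{lm}P_l$ becomes $P_l$ after projection to $S^m$. So the two
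expressions equal $1+E_1/u$ and $1+E_1/y$.
\end{proof}

On $\Lambda^N$ we have $E_a=1$. Therefore
\begin{equation}
\label{eq:BN}
B_N(u)=q_1\cdots q_N\,\frac{w(u+1)}{w(u)}\,.
\end{equation}
The coefficient of $u^{-s-1}$ in $\log\bigl(w(u+1)/w(u)\bigr)$ is $\sum_az_a^s$
plus a linear combination of lower power sums. Hence $w(u)\in\B[u]$.

Define the polynomials
\[
h_m(y)=\tr_{S^m}\bigl(Q^{\otimes m}Z(y+1)\bigr).
\]
By Lemma \ref{lem:fusion}, $H_{m-k}(u-k)=h_{m-k}(u-m)/w(u-m+1)$. The denominator
does not depend on $k$, so Lemma \ref{lem:koszul} becomes
\begin{equation}
\label{eq:rec}
\sum_{k=0}^m(-1)^kB_k(u)\,h_{m-k}(u-m)=0,\qquad m\ge1.
\end{equation}
Since $h_0(y)=w(y+1)$, induction on $m$ gives $h_m(y)\in\B[y]$.

\subsection{Dependence on $m$}

For a block $J$, let $\int_J\,dx$ denote the average over the unit sphere of
$U_J$. For a point $x=(x_1,\dots,x_N)$ of this sphere, the operator
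$\Pi_x=\sum_{i,j}x_i\bar x_j\,e_{ji}$ is the orthogonal projection of $U$ onto
$\C\bar x$. We use the standard formula \cite[Section 1.4]{Ru}
\begin{equation}
\label{eq:sphere}
\int_Jx^\alpha\bar x^\alpha\,dx=\frac{\alpha!\,(N_J-1)!}{(|\alpha|+N_J-1)!}
\end{equation}
for multi-indices $\alpha$ supported in $J$. All other monomials
$x^\alpha\bar x^\beta$ have average zero.

\begin{lem}
\label{lem:trace}
There are polynomials $K_J(u,y)\in\End(V)[u,y,\zz]$, of total degree at most
$n+N_J-1$ in $u,y,\zz$, such that
\begin{equation}
\label{eq:K}
h_m(y)=\sum_Jq_J^m\,K_J(y+m,y),\qquad m\ge0.
\end{equation}
The homogeneous part of $K_J$ of degree $n+N_J-1$ is a nonzero multiple of
\begin{equation}
\label{eq:top}
(u-y)^{N_J-1}\int_J\ \prod_{a=1}^n\bigl(y-z_a+(u-y)\,\Pi_x^{(a)}\bigr)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Realize $S^m$ as the space of forms of degree $m$ in $x_1,\dots,x_N$, so that
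$E_a=\sum_{i,j}x_i\partial_j\,e_{ji}^{(a)}$. Expand $Z(y+1)$ and move the
derivatives to the right. We get a sum of terms $A\,x^\alpha\partial^\beta$ with
$|\alpha|=|\beta|=r$, where $A\in\End(V)[y,\zz]$ is homogeneous of degree at
most $n-r$. The terms with $\deg A=n-r$ are those of $\prod_a(y-z_a+E_a)$,
multiplied out as if all $x_i$ and $\partial_j$ commuted.

The trace of $Q^{\otimes m}x^\alpha\partial^\beta$ vanishes unless
$\alpha=\beta$. Summing over the basis of monomials, we find
\[
\sum_{m\ge0}t^m\tr_{S^m}\bigl(Q^{\otimes m}x^\alpha\partial^\alpha\bigr)
=\prod_{i=1}^N\frac{\alpha_i!\,(q_it)^{\alpha_i}}{(1-q_it)^{\alpha_i+1}}\,.
\]
This rational function vanishes at infinity, so it is the sum of its principal
parts. The pole at $t=1/q_J$ has order at most $r+N_J$, with equality exactly
when $\alpha$ is supported in $J$. In that case the leading term is
$\kappa_J\,\alpha!\,(1-q_Jt)^{-r-N_J}$, where
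$\kappa_J=\prod_{i\notin J}(1-q_i/q_J)^{-1}$. The coefficient of $t^m$ in
$(1-q_Jt)^{-l}$ is $q_J^m\binom{m+l-1}{l-1}$. Comparing with \eqref{eq:sphere},
we get in all cases
\[
\tr_{S^m}\bigl(Q^{\otimes m}x^\alpha\partial^\beta\bigr)=\sum_Jq_J^m
\Bigl(\frac{\kappa_J\,m^{r+N_J-1}}{(N_J-1)!}\int_Jx^\alpha\bar x^\beta\,dx
+\cdots\Bigr),
\]
where the dots denote a polynomial in $m$ of degree less than $r+N_J-1$. Thus,
in top degree, the trace replaces $\partial_j$ by $m\bar x_j$, and so $E_a$ by
$m\Pi_x^{(a)}$, averages over $x$, and multiplies by
$\kappa_Jm^{N_J-1}/(N_J-1)!$. It remains to write $m=u-y$.
\end{proof}

\subsection{Solutions of the equation $\D f=0$}

Let $\B_W=\B(W[\zz])\subset\End(W)[\zz]$. From now on, all operators are
restricted to $W[\zz]$.

\begin{prop}
\label{prop:sol}
There are polynomials $\hat p_1(u),\dots,\hat p_N(u)$ of the form \eqref{eq:p},
with coefficients $\hat p_{ij}\in\B_W$ of degree at most $j$ in $\zz$, such that
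$\D\bigl(q_i^u\,\hat p_i(u)\bigr)=0$.
\end{prop}

\begin{proof}
The sequences $m\mapsto q_J^m\,m^r$ are linearly independent on $m\ge N$. Since
$h_m(y)\in\B_W[y]$ for all $m$, formula \eqref{eq:K} implies that
$K_J\in\B_W[u,y]$. Substituting \eqref{eq:K} into \eqref{eq:rec}, we get
\[
\sum_Jq_J^m\sum_{k=0}^N(-1)^kB_k(u)\,q_J^{-k}K_J(u-k,u-m)=0,\qquad m\ge N.
\]
By the same independence, each inner sum is zero as a polynomial in $m$. Hence
we may put $m=u-y$ in it, which gives
\begin{equation}
\label{eq:DK}
\D\bigl(q_J^u\,K_J(u,y)\bigr)=0 .
\end{equation}
So the coefficient of every power of $y$ gives a solution.

To choose among these solutions, we evaluate \eqref{eq:top} on $W$ at $\zz=0$.
For $u,y\in\C^\times$, the integrand is the action on $V$ of the element
$y+(u-y)\Pi_x$ of $G$. Its average preserves every irreducible $G$-submodule of
$V$ and commutes with the unitary elements of $G$. By Schur's lemma, it acts on
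such a submodule as its trace divided by the dimension. For highest weight
$\bla$, this number is
\[
y^{n-n_J}\,\frac{s_{\bla_J}(u,y,\dots,y)}{s_{\bla_J}(1,\dots,1)}\,,
\]
where $s_{\bla_J}$ is the Schur polynomial in $N_J$ variables. Write
$s_{\bla_J}$ as a ratio of two alternants and expand the numerator along the
column of the first variable. This gives
\[
s_{\bla_J}(u,y_2,\dots,y_{N_J})\prod_{l=2}^{N_J}(u-y_l)
=\sum_{i\in J}\pm\,u^{d_i}s_{\eta(i)}(y_2,\dots,y_{N_J})
\]
for some partitions $\eta(i)$ with at most $N_J-1$ parts,
cf.~\cite[Proposition 4.1]{KuS}. We have $s_{\eta(i)}(1,\dots,1)>0$. Therefore,
at $\zz=0$, the top homogeneous part of $K_J$ equals
\begin{equation}
\label{eq:scalar}
\sum_{i\in J}\gamma_i\,u^{d_i}\,y^{\,n+N_J-1-d_i},\qquad\gamma_i\in\C^\times.
\end{equation}

For $i\in J$, let $\hat p_i(u)$ be the coefficient of $y^{\,n+N_J-1-d_i}$ in
$\gamma_i^{-1}K_J(u,y)$. It has total degree at most $d_i$ in $u,\zz$. So its
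coefficient of $u^{d_i}$ does not depend on $\zz$, and equals $1$ by
\eqref{eq:scalar}.

Finally, we remove from $\hat p_i$ the monomials $u^{d_k}$ with $k>i$,
$k\sim i$, starting from the highest, by subtracting multiples of $\hat p_k$.
The multipliers lie in $\B_W$ and have degree at most $d_i-d_k$, so the bound on
the total degree is preserved. The result is still a solution because $\B_W$ is
commutative.
\end{proof}

\begin{example}
If the $q_i$ are distinct, then $J=\{i\}$ and $\Pi_x=e_{ii}$. There is nothing
to average, \eqref{eq:top} at $\zz=0$ is $u^{\la_i}y^{n-\la_i}$, and no
monomials have to be removed.

For $N=n=2$, $\qq=(1,1)$ and $\bla=(1,1)$, there is one block, and
\[
K_J(u,y)=(u-y+1)\Bigl((u+1)(y+1)-\frac{u-y}2-\sigma_1\frac{u+y+2}2+\sigma_2\Bigr).
\]
The coefficients of $y$ and $-y^2$ are $(u+1)^2+(\sigma_1-1)/2-\sigma_2$ and
$u+(3-\sigma_1)/2$. For these two polynomials, the determinant in Lemma
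\ref{lem:wr} equals $u^2-\sigma_1u+\sigma_2$.
\end{example}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proofthm}

Define a homomorphism $\mu:\Oc\to\B(\M^\pm)$ by sending $p_{ij}$ to the
restriction of $\hat p_{ij}$. By Proposition \ref{prop:sol}, the operator
$\mu(f)$ raises degrees by at most $\deg f$, and the series $B_k(u)$ solve the
image of system \eqref{eq:F} under $\mu$. The solution is unique, so
$\mu(F_k(u))=B_k(u)$. In particular, $\mu$ is surjective. By \eqref{eq:FN} and
\eqref{eq:BN}, the series $\mu(\Wr(u))/w(u)=1+O(u^{-1})$ is invariant under
$u\mapsto u+1$. Hence it equals $1$, that is, $\mu(\Sigma_s)=\sigma_s(\zz)$.

Suppose that $\nu(f)=0$ for some $f\ne0$. The $n+1$ polynomials
$f,\Sigma_1,\dots,\Sigma_n$ in $n$ variables satisfy an algebraic relation.
Dividing it by a power of $f$, we find a nonzero polynomial $R$ with
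$R(\Sigma_1,\dots,\Sigma_n)\in\Oc f$. Then
$R(\sigma_1(\zz),\dots,\sigma_n(\zz))\,\xi_\pm=0$, which is impossible in
$V[\zz]$. So $\nu$ is injective, and hence $\mu$ is an isomorphism. It follows
that the $F_{k,s}$ generate $\Oc$, which gives uniqueness of $\mu$.

For each $s$, the injective map $\nu$ sends the elements of degree at most $s$
to elements of degree at most $s+k_\pm$. By Lemma \ref{lem:char}, these two
spaces have the same finite dimension. Therefore $\nu$ is bijective and
$\deg\nu(f)=\deg f+k_\pm$. This equality also shows that the filtration degree
of $\mu(f)$ is exactly $\deg f$. \qed

\subsection{Proof of Corollary \ref{cor:main}}
\label{sec:proofcor}

Let $I$ be the ideal of $\C[\zz]^{S_n}$ generated by the elements
$\sigma_s(\zz)-\sigma_s(\bb)$. Evaluation at $\bb$ is a map of $\B$-modules
$\M^+/I\M^+\to W$. By Theorem \ref{thm:main}, it suffices to show that this map
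is bijective. By Chevalley's theorem, $\C[\zz]$ is the tensor product of
$\C[\zz]^{S_n}$ and a graded copy of the regular representation of $S_n$. Hence
$\gr\M^+$, and with it $\M^+$, is generated over $\C[\zz]^{S_n}$ by $\dim W$
elements. So we only need surjectivity.

Put $e=\sum_{\pi\in S_n}\hat\pi$ and $g(\zz)=\prod_{i>j}(z_i-b_j)$. For
$v\in W$, we have $e(gv)\in\M^+$. Surjectivity follows from the identity
\begin{equation}
\label{eq:eval}
e(gv)\big|_{\zz=\bb}=\prod_{i>j}(b_i-b_j-1)\;v.
\end{equation}

We prove it by Macdonald's argument for symmetrizers,
cf.~\cite[Section 5.5]{M2}. There is a unique expression
$e=\sum_\pi C_\pi(\zz)\,\pi$, where $\pi$ permutes only the variables and the
$C_\pi$ are rational functions with values in $\End(V)$. Write
\[
\hat s_a=\frac{z_a-z_{a+1}-1}{z_a-z_{a+1}}\,r_a+\frac1{z_a-z_{a+1}}\,,\qquad
r_a=\frac{(z_a-z_{a+1})P^{(a,a+1)}-1}{z_a-z_{a+1}-1}\,s_a .
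\]
Then $r_a^2=1$, and $\hat s_ae=e$ gives $r_ae=e$. Let $s_{a_1}\cdots s_{a_l}$ be
a reduced word for the longest permutation $\pi_0$. Only $\hat\pi_0$ contributes
to $C_{\pi_0}$, so
\[
C_{\pi_0}\,\pi_0=\prod_{i>j}\frac{z_j-z_i-1}{z_j-z_i}\ r_{a_1}\cdots r_{a_l}.
\]
The equality $e=r_{a_l}\cdots r_{a_1}e$ now yields
\[
C_{\mathrm{id}}=\prod_{i>j}\frac{z_i-z_j-1}{z_i-z_j}\,.
\]
If $b_1,\dots,b_n$ are distinct, then $g$ vanishes at every nontrivial
permutation of $\bb$. So the left side of \eqref{eq:eval} equals
$C_{\mathrm{id}}(\bb)\,g(\bb)\,v$, which is the right side. Both sides are
polynomial in $\bb$, hence \eqref{eq:eval} holds for all $\bb$. \qed

\end{document}
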